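\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Lm{\Lambda}
\def\ovl{\overline}
\def\bi{\mathbf{i}}
\def\bb{\mathbf{b}}
\def\cM{\mathcal{M}}
\def\DG{\overline{DG}}

\begin{document}

\title{A short proof of the algorithm for Berenstein-Kazhdan decoration functions and trails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple complex algebraic group and $\bi$ a reduced word of the longest element $w_0$ of its Weyl group. Kanakubo, Koshevoy and Nakashima found an algorithm that lists the monomials of the summand $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\bi}$ of the Berenstein-Kazhdan half-potential, provided that $|\langle h_r,\mu\rangle|\leq2$ for all simple coroots $h_r$ and all weights $\mu$ of $V(\Lm_i)$. This covers every $i$ in the classical types.

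We give a short, self-contained proof of their theorem. One commutation relation in $\mathfrak{sl}_2$ shows that the coefficients at the two ends of an arrow of the algorithm differ by an explicit factor $\frac12$, $1$ or $2$. This replaces the case analysis in both halves of the original proof, and it determines the coefficients as well. Type ${\rm G}_2$ is also treated.
\end{abstract}

\section{Introduction}

Berenstein and Kazhdan \cite{BK0,BK} recovered crystal bases by tropicalizing geometric crystals together with a distinguished function, the decoration. For the crystal $B(\infty)$, the function to use is the \emph{half-potential}
\[
\Phi^h_{BK}=\sum_{i\in I}\Delta_{w_0\Lm_i,s_i\Lm_i}
\]
of \cite{KN}, a sum of generalized minors on $B^-\cap U\ovl{w_0}U$. It becomes a Laurent polynomial in the chart $\theta^-_{\bi}$ attached to a reduced word $\bi$ of $w_0$. Each of its monomials $\prod_l t_l^{d_l}$ gives an inequality $\sum_l d_lz_l\geq0$, and the integer solutions of these inequalities form the crystal $B(\infty)$ of the Langlands dual Lie algebra \cite{KN}. They are also the integer points of a string cone \cite{Lit,BZ}, or of a polyhedral realization \cite{NZ}.

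Explicit inequalities were found by Littelmann \cite{Lit} for special words, and by Gleizer and Postnikov \cite{GP} for all words in type ${\rm A}_n$. In general, Berenstein and Zelevinsky \cite{BZ} indexed the monomials by $\bi$-trails. Recognizing a trail means deciding whether a product of Chevalley generators kills a given vector. Joseph \cite{J} studied this question one simple root at a time, using $\mathfrak{sl}_2$-theory. Assuming that there are no ``false trails'', he determined all trails and the proportionality factors between them.

Kanakubo, Koshevoy and Nakashima gave an unconditional algorithm, first for minuscule $V(\Lm_i)$ \cite{KKN1} and then in \cite{KKN2} for the following indices, numbered as in \cite{Kac}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\mathfrak g$ & ${\rm A}_n,{\rm B}_n,{\rm C}_n,{\rm D}_n$ & ${\rm E}_6$ & ${\rm E}_7$ & ${\rm E}_8$ & ${\rm F}_4$ & ${\rm G}_2$\\ \hline
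$i$ & all & $1,2,4,5,6$ & $1,5,6,7$ & $1,7$ & $1,4$ & all\\ \hline
\end{tabular}
\end{center}
Starting from one variable $t_k$, it builds a graph with arrows $M\to MA_j^{-1}$, where the $A_j$ are fixed Laurent monomials. Their main theorem \cite[Theorem 4.4]{KKN2} says that the vertices are exactly the monomials of $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\bi}$; type ${\rm G}_2$ is checked separately. The proof has two halves: arrows never leave the set of monomials (Lemmas 5.4--5.7 there), and each monomial other than $t_k$ receives an arrow (Lemma 5.8 there). An arrow moves one Chevalley generator across a product $X$ of other generators. Both halves list the possible products $X$ and rewrite each of them with the Serre relations.

In this paper we reprove the theorem (Theorem \ref{main}) without listing the products $X$. To move $f_r$ across $X$, we create a pair $f_re_r$ on the left of $X$, let $e_r$ commute through $X$, and cancel it against an $f_r$ on the right. The bound on the weights makes creation and cancellation exact up to nonzero scalars. For the coefficient $C(M)$ of $M=\prod_lt_l^{d_l}$ this gives
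\[
(1+|d_{j^+}|)\,C(MA_j^{-1})=d_j\,C(M)
\]
along each arrow, where $j^+$ is the next position of the letter $i_j$ in $\bi$. The identity can be read in either direction, so it serves both halves of the proof. It also computes the coefficients, which the algorithm of \cite{KKN2} leaves undetermined.

From \cite{KKN2} we keep the overall plan, including the use of a leftmost negative exponent and the final induction. Treating the generators other than $f_r$ as extremal vectors for one $\mathfrak{sl}_2$ is in the spirit of \cite{J}. The proof uses no result of these papers, only standard facts about highest weight modules and Weyl groups.

Section 2 expresses the coefficients as matrix elements and identifies the initial monomial. Section 3 states the theorem and gives an example. The proof is in Section 4, and Section 5 deals with the minuscule case and type ${\rm G}_2$.

\section{$\bi$-trails and generalized minors}

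\subsection{Notation}

Let $G$ be a simply connected simple complex algebraic group. Its Lie algebra $\mathfrak g$ has Chevalley generators $e_r,f_r,h_r$, simple roots $\alpha_r$, fundamental weights $\Lm_r$ and simple reflections $s_r$ $(r\in I)$. We put $a_{r,r'}=\langle h_r,\alpha_{r'}\rangle$ and $f_r^{(b)}=f_r^b/b!$. An element $w$ of the Weyl group is lifted to $\ovl w\in G$ by multiplying the elements $\ovl{s_r}=\exp(-e_r)\exp(f_r)\exp(-e_r)$ along a reduced word.

Throughout, $i\in I$ and a reduced word $\bi=(i_1,\dots,i_N)$ of the longest element $w_0$ are fixed. Set
\[
x_{-r}(t)=\exp(tf_r)\,t^{-h_r},\qquad
\theta^-_{\bi}(t_1,\dots,t_N)=x_{-i_1}(t_1)\cdots x_{-i_N}(t_N).
\]
Let $V=V(\Lm_i)$ be the irreducible module with highest weight $\Lm_i$ and highest weight vector $v$. If $e_ru=0$ and $h_ru=nu$, then $\ovl{s_r}u=f_r^{(n)}u$. This gives the usual formula for extremal vectors: for each reduced word $(j_1,\dots,j_N)$ of $w_0$,
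\begin{equation}\label{extremal}
\ovl{w_0}v=f_{j_1}^{(n_1)}\cdots f_{j_N}^{(n_N)}v,\qquad
n_l=\langle h_{j_l},s_{j_{l+1}}\cdots s_{j_N}\Lm_i\rangle\geq0.
\end{equation}

\subsection{Generalized minors and $\bb$-integers}

By definition \cite{FZ}, for generic $x\in G$ the minor $\Delta_{w_0\Lm_i,s_i\Lm_i}(x)$ is the value of $\Lm_i$ on the torus factor in the Gauss decomposition of $g=\ovl{w_0}^{\,-1}x\ovl{s_i}$. This value is the coefficient of $v$ in $gv$. Hence
\[
\Delta_{w_0\Lm_i,s_i\Lm_i}(x)=\xi(x\,\ovl{s_i}v),
\]
where $\xi$ is the linear form on $V$ that equals $1$ on $\ovl{w_0}v$ and $0$ on the other weight spaces. Since $w_0\Lm_i$ is the lowest weight, $\xi\circ e_r=0$ for all $r\in I$.

We write $C(M)$ for the coefficient of a Laurent monomial $M$ in $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\bi}$, and $\cM$ for the finite set of those $M$ with $C(M)\neq0$.

\begin{defn}[{\cite[Definition 4.1]{KKN2}}]
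For $M=\prod_{l=1}^Nt_l^{d_l}$, define $\bb(M)=(b_1,\dots,b_N)$ and weights $\mu_N,\dots,\mu_0$ by
\[
\mu_N=s_i\Lm_i,\qquad b_l=d_l+\langle h_{i_l},\mu_l\rangle,\qquad
\mu_{l-1}=\mu_l-b_l\alpha_{i_l}\qquad(l=N,\dots,1).
\]
\end{defn}

The recursion can be solved for the $d_l$, so $M\mapsto\bb(M)$ is a bijection from Laurent monomials to $\mathbb Z^N$. The symbols $d_l,b_l,\mu_l$ always refer to $M$, and primed symbols to $M'$. Note that
\begin{equation}\label{inout}
\langle h_{i_l},\mu_l\rangle=b_l-d_l,\qquad
\langle h_{i_l},\mu_{l-1}\rangle=-b_l-d_l.
\end{equation}

\begin{lem}\label{coef}
If all $b_l\geq0$, then $C(M)=\xi\bigl(f_{i_1}^{(b_1)}\cdots f_{i_N}^{(b_N)}\ovl{s_i}v\bigr)$. Otherwise $C(M)=0$. In particular, if $M\in\cM$, then every $\mu_l$ is a weight of $V$ and $\mu_0=w_0\Lm_i$.
\end{lem}

\begin{proof}
On vectors of weight $\mu$, the element $x_{-r}(t)$ acts as $\sum_{b\geq0}t^{\,b-\langle h_r,\mu\rangle}f_r^{(b)}$. Apply the factors of $\theta^-_{\bi}$ to $\ovl{s_i}v$ from right to left. The term indexed by $(b_1,\dots,b_N)$ carries the unique monomial $M$ with $\bb(M)=(b_1,\dots,b_N)$.
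\end{proof}

This is the expansion of \cite[Theorem 5.8]{BZ}, written in $V$ rather than in its dual. The sequences $(-\mu_0,\dots,-\mu_N)$ with $M\in\cM$ are the $\bi$-trails from $-w_0\Lm_i$ to $-s_i\Lm_i$.

\subsection{Properties of $\Phi^h_{BK}$}

Let $j^+$ be the least $l>j$ with $i_l=i_j$, or $N+1$ if there is none, and let $j^{q+}$ denote the $q$-th iterate of this operation. For $j^+\leq N$ put
\[
A_j=t_jt_{j^+}\prod_{j<l<j^+}t_l^{a_{i_l,i_j}}.
\]
We denote the unit vectors of $\mathbb Z^N$ by $\epsilon_l$.

\begin{lem}\label{move}
If $j^+\leq N$, then $\bb(MA_j^{-1})=\bb(M)+\epsilon_j-\epsilon_{j^+}$.
\end{lem}

\begin{proof}
Adding $\epsilon_j-\epsilon_{j^+}$ to $\bb(M)$ adds $\alpha_{i_j}$ to $\mu_l$ for $j\leq l<j^+$ and fixes the other $\mu_l$. So $d_l=b_l-\langle h_{i_l},\mu_l\rangle$ drops by $1$ for $l=j,j^+$, drops by $a_{i_l,i_j}$ for $j<l<j^+$, and is otherwise unchanged.
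\end{proof}

The roots $\beta_l=s_{i_N}\cdots s_{i_{l+1}}\alpha_{i_l}$ $(1\leq l\leq N)$ run through the positive roots, each once. Define $k$ by $\beta_k=\alpha_i$, and define $\bb^0\in\mathbb Z^N$ by
\[
b^0_l=\begin{cases}
\langle h_{i_l},s_{i_{l+1}}\cdots s_{i_N}s_i\Lm_i\rangle & (l>k),\\
0 & (l=k),\\
\langle h_{i_l},s_{i_{l+1}}\cdots s_{i_N}\Lm_i\rangle & (l<k).
\end{cases}
\]

\begin{lem}\label{source}
We have $\bb(t_k)=\bb^0$ and $C(t_k)=1$. Every other monomial in $\cM$ has a negative exponent.
\end{lem}

\begin{proof}
Let $M\in\cM$. By (\ref{inout}), $s_{i_l}\mu_{l-1}=\mu_l+d_l\alpha_{i_l}$ (compare \cite[\S2.3]{J}). Apply $s_{i_N}\cdots s_{i_{l+1}}$ and sum over $l$. The sum telescopes to
\begin{equation}\label{homog}
\sum_{l=1}^Nd_l\beta_l=w_0^{-1}\mu_0-\mu_N=\Lm_i-s_i\Lm_i=\alpha_i.
\end{equation}
If all $d_l\geq0$, comparing heights in (\ref{homog}) gives $M=t_k$.

Next, $\beta_k=\alpha_i$ implies $s_{i_{k+1}}\cdots s_{i_N}s_i=s_{i_k}\cdots s_{i_N}$. So deleting $i_k$ from $\bi$ and appending $i$ yields a reduced word of $w_0$. For this word, (\ref{extremal}) reads
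\[
\ovl{w_0}v=f_{i_1}^{(b^0_1)}\cdots f_{i_N}^{(b^0_N)}\ovl{s_i}v,
\]
with $b^0_l=\langle h_{i_l},\mu_l\rangle\geq0$ for $l\neq k$. Thus the monomial $M$ with $\bb(M)=\bb^0$ has $C(M)=1$ and $d_l=0$ for $l\neq k$. By (\ref{homog}) it is $t_k$.
\end{proof}

\section{Main theorem}

\subsection{The algorithm}

In this section and the next we assume that
\begin{equation}\label{bound}
|\langle h_r,\mu\rangle|\leq2\quad\text{for all $r\in I$ and all weights $\mu$ of $V$}.
\end{equation}
In \cite{KKN2} the condition is imposed on the dual module $V(-w_0\Lm_i)$. This is equivalent, because dualizing negates the weights.

\begin{defn}\label{adm}
An index $j$ is \emph{admissible} for $M$ if $j^+\leq N$, $d_j>0$, $b_{j^+}>0$, and either
\begin{enumerate}
\item[(a)] $d_{j^+}<d_j$, or
\item[(b)] $d_{j^+}=d_j$, and for some $p\geq2$ with $j^{p+}\leq N$ we have
\[
d_{j^{q+}}=b_{j^{q+}}=0\quad(2\leq q<p),\qquad d_{j^{p+}}=-1,\qquad b_{j^{p+}}=1.
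\]
\end{enumerate}
\end{defn}

The algorithm of \cite{KKN2} builds directed graphs whose vertices are Laurent monomials, equal monomials being one vertex.
\begin{enumerate}
\item[(1)] The graph $\DG_0$ is the single vertex $t_k$, labelled by $\bb^0$.
\item[(2)] To pass from $\DG_n$ to $\DG_{n+1}$, adjoin the vertex $MA_j^{-1}$ and the arrow $M\to MA_j^{-1}$ for all sinks $M$ of $\DG_n$ and all $j$ admissible for $M$. The label of $MA_j^{-1}$ is that of $M$ plus $\epsilon_j-\epsilon_{j^+}$.
\item[(3)] Once no sink has an admissible index, stop and call the result $\DG$.
\end{enumerate}
In \cite{KKN2} the integers $b_l$ needed in step (2) are read from the label. By Lemmas \ref{move} and \ref{source} the label of $M$ is always $\bb(M)$, so labels are well defined and the two readings agree.

\begin{thm}\label{main}
Assume (\ref{bound}). Then the algorithm stops, and the vertices of $\DG$ are exactly the monomials of $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\bi}$. Moreover, the coefficients are determined by $C(t_k)=1$ and the relation
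\begin{equation}\label{ratio}
(1+|d_{j^+}|)\,C(MA_j^{-1})=d_j\,C(M),
\end{equation}
which holds for every arrow $M\to MA_j^{-1}$.
\end{thm}

The first assertion is \cite[Theorem 4.4]{KKN2}.

\subsection{An example}

\begin{ex}
Take type ${\rm C}_3$, $\bi=(2,3,2,1,2,3,2,3,1)$ and $i=2$, as in \cite[Example 4.5]{KKN2}. With each arrow marked by its index $j$, the graph begins
\[
t_1\xrightarrow{\ 1\ }\frac{t_2}{t_3}\xrightarrow{\ 2\ }\frac{t_3t_5^2}{t_6}\xrightarrow{\ 5\ }\frac{t_3t_5}{t_7}.
\]
The pairs $(d_j,d_{j^+})$ are $(1,0)$, $(1,0)$, $(2,0)$, so the coefficients are $1,1,1,2$. The last monomial has $\bb=(1,1,0,1,1,0,1,1,1)$. Here $j=3$ is admissible by (b), with pair $(1,1)$, and $j=5$ is admissible by (a), with pair $(1,-1)$. Both arrows halve the coefficient, so their heads $t_4/t_7$ and $t_3t_6/t_7^2$ have coefficient $1$. This agrees with the expansion given in \cite{KKN2}.
\end{ex}

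\section{Proof}

\subsection{Two commutation rules}

For a monomial $M$ with all $b_l\geq0$, and for $0\leq l<m\leq N+1$, put
\[
X_{l,m}=f_{i_{l+1}}^{(b_{l+1})}\cdots f_{i_{m-1}}^{(b_{m-1})},\qquad
u_l=X_{l,N+1}\,\ovl{s_i}v .
\]
The vector $u_l$, possibly zero, lies in the weight space of weight $\mu_l$, and $C(M)=\xi(u_0)$. Each argument below involves one index $r\in I$, and we abbreviate $e_r,f_r,h_r$ to $e,f,h$.

\begin{lem}\label{block}
Suppose that $b_q=0$ whenever $l<q<m$ and $i_q=r$. Then $X_{l,m}$ commutes with $e$, and $\langle h,\mu_l\rangle\geq\langle h,\mu_{m-1}\rangle$. If equality holds, then $X_{l,m}$ commutes with $f$ and $h$ too.
\end{lem}

\begin{proof}
Each factor $f_{r'}$ of $X_{l,m}$ has $r'\neq r$. So it commutes with $e$ and contributes $-a_{r,r'}\geq0$ to $\langle h,\mu_l-\mu_{m-1}\rangle$. If the contribution is $0$, it commutes with $f$ and $h$.
\end{proof}

\begin{lem}\label{sl2}
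Let $b\geq0$ and $d$ be integers, and let $u\in V$ satisfy $hu=(b-d)u$. Then
\begin{align}
f^{(b+1)}e\,u&=d\,f^{(b)}u&&\text{if }d>0,\label{right}\\
e\,f^{(b+1)}u&=-d\,f^{(b)}u&&\text{if }d<0.\label{left}
\end{align}
\end{lem}

\begin{proof}
The relation $[e,f^{(b+1)}]=f^{(b)}(h-b)$ gives
\[
ef^{(b+1)}u-f^{(b+1)}eu=-d\,f^{(b)}u.
\]
If $d>0$, then $h$ acts on $f^{(b+1)}u$ by $-b-d-2\leq-3$. If $d<0$, then $h$ acts on $eu$ by $b-d+2\geq3$. In each case the vector in question is zero by (\ref{bound}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{coef}, (\ref{inout}) and (\ref{bound}), every $M\in\cM$ satisfies
\begin{equation}\label{small}
b_l\geq0,\qquad b_l+|d_l|\leq2\qquad(1\leq l\leq N).
\end{equation}
Call a pair $(M,j)$ \emph{good} if $j$ is admissible for $M$, all $b_l\geq0$, and $b_l+d_l\leq2$ for $l=j,j^+$. We do not require $M\in\cM$ here. If $M\in\cM$, then every admissible $j$ gives a good pair by (\ref{small}).

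\begin{prop}\label{arrow}
Relation (\ref{ratio}) holds for every good pair $(M,j)$. In particular, $M\in\cM$ if and only if $MA_j^{-1}\in\cM$.
\end{prop}

\begin{proof}
Put $r=i_j$, $X=X_{j,j^+}$ and $u=u_{j^+}$. By Lemmas \ref{coef} and \ref{move}, it suffices to show that
\begin{equation}\label{local}
d_j\,f^{(b_j)}Xf^{(b_{j^+})}u=(1+|d_{j^+}|)\,f^{(b_j+1)}Xf^{(b_{j^+}-1)}u,
\end{equation}
and then to apply $\xi\circ X_{0,j}$. By (\ref{inout}), $h$ acts on $Xf^{(b_{j^+})}u=u_j$ by $b_j-d_j$. Since $d_j>0$ and $X$ commutes with $e$, rule (\ref{right}) turns the left side of (\ref{local}) into
\[
f^{(b_j+1)}X\,ef^{(b_{j^+})}u.
\]
If $d_{j^+}\leq0$, then (\ref{left}) with $(b,d)=(b_{j^+}-1,\,d_{j^+}-1)$ gives
\[
ef^{(b_{j^+})}u=(1-d_{j^+})f^{(b_{j^+}-1)}u,
\]
and (\ref{local}) follows.

Now let $d_{j^+}>0$. As the pair is good, $b_{j^+}=d_{j^+}=1$.

If (a) holds, then $d_j=2$ and $b_j=0$, so $\langle h,\mu_j\rangle=-2=\langle h,\mu_{j^+-1}\rangle$. By Lemma \ref{block}, $X$ commutes with $f$, and both sides of (\ref{local}) equal $2fXu$.

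If (b) holds, put $m=j^{p+}$. Then $\langle h,\mu_{j^+}\rangle=0=\langle h,\mu_{m-1}\rangle$ and $\langle h,\mu_m\rangle=2$. By Lemma \ref{block},
\[
u=X_{j^+,m}\,fu_m=fw,\qquad\text{where } w=X_{j^+,m}u_m\text{ and }hw=2w.
\]
Rule (\ref{left}) with $(b,d)=(1,-1)$ gives $efu=2ef^{(2)}w=2fw=2u$, and (\ref{local}) follows again.
\end{proof}

\begin{prop}\label{pred}
For every $M\in\cM\setminus\{t_k\}$ there is a good pair $(M',j)$ with $M=M'A_j^{-1}$.
\end{prop}

\begin{proof}
By Lemma \ref{source} there is a least index $m$ with $d_m<0$. Put $r=i_m$. By (\ref{small}), $b_m\leq1$, so $b_m+d_m\leq0$.

Some $j<m$ has $i_j=r$ and $b_j>0$. Otherwise $X_{0,m}$ would commute with $e$, and (\ref{left}) would give
\[
-d_m\,C(M)=\xi\bigl(X_{0,m}\,ef^{(b_m+1)}u_m\bigr)=\xi\bigl(e\,X_{0,m}f^{(b_m+1)}u_m\bigr)=0.
\]
Take the largest such $j$, write $m=j^{p+}$ with $p\geq1$, and put $M'=MA_j$. By Lemma \ref{move} and the minimality of $m$,
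\[
b'_j=b_j-1\geq0,\quad d'_j=d_j+1>0,\quad b'_{j^+}=b_{j^+}+1>0,\quad d'_{j^+}=d_{j^+}+1.
\]
The other $b_l$, and the $d_l$ with $l>j^+$, are unchanged.

If $p=1$, then $d'_{j^+}=d_m+1\leq0<d'_j$, so $M'$ satisfies (a).

Let $p\geq2$, and let $l=j^{q+}$ with $1\leq q<p$. The choices of $j$ and $m$ give $b_l=0$ and $d_l\geq0$. By Lemma \ref{block},
\[
0\geq-d_l=\langle h,\mu_l\rangle\geq\langle h,\mu_{m-1}\rangle=-b_m-d_m\geq0.
\]
Hence $d_l=0$ for all these $l$, and $b_m=-d_m=1$. In particular $d'_{j^+}=1$. So $M'$ satisfies (a) if $d'_j>1$, and (b) if $d'_j=1$.

Finally $b'_j+d'_j=b_j+d_j\leq2$. In both cases $b_{j^+}+d_{j^+}\leq0$, so $b'_{j^+}+d'_{j^+}\leq2$. Thus $(M',j)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{source}, $C(t_k)=1$. By Proposition \ref{arrow} and induction on $n$, every vertex of $\DG_n$ lies in the finite set $\cM$ and every arrow satisfies (\ref{ratio}). Each step increases the number of vertices that are not sinks, so the algorithm stops. A vertex acquires all of its outgoing arrows in a single step. Hence $\DG$ contains $MA_j^{-1}$ whenever it contains $M$ and $j$ is admissible for $M$.

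It remains to show that each $M\in\cM$ is a vertex. We use descending induction on $\sum_l l\,b_l$, which is bounded on $\cM$. We may assume $M\neq t_k$ and take $(M',j)$ from Proposition \ref{pred}. Then $M'\in\cM$ by Proposition \ref{arrow}, and the sum for $M'$ exceeds the sum for $M$ by $j^+-j>0$. So $M'$ is a vertex, and therefore $M=M'A_j^{-1}$ is a vertex.
\end{proof}

By (\ref{small}), the ratio $d_j/(1+|d_{j^+}|)$ along an arrow is $\frac12$, $1$ or $2$. The coefficients are integers \cite[Theorem 5.8]{BZ}, so under (\ref{bound}) they are all powers of $2$.

\section{The minuscule case and type ${\rm G}_2$}

\subsection{Minuscule case}

If $V$ is minuscule, (\ref{small}) improves to $b_l+|d_l|\leq1$ for $M\in\cM$. An admissible $j$ then has $d_j=1$ and $d_{j^+}=0$. Conversely, suppose that $j^+\leq N$, $d_j=1$ and $d_{j^+}\neq1$. Then $b_j=0$ and $d_{j^+}\leq0$, and Lemma \ref{block} gives $-1\geq-b_{j^+}-d_{j^+}$. So $b_{j^+}>0$ and $j$ is admissible. Thus admissibility reduces to the rule ``$d_j=1$, $d_{j^+}\neq1$'' of \cite{KKN1}, as noted in \cite[\S6.1]{KKN2}. By (\ref{ratio}), all coefficients equal $1$.

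\subsection{Type ${\rm G}_2$ case}

Let $a_{1,2}=-1$ and $a_{2,1}=-3$. The $7$-dimensional module $V(\Lm_2)$ satisfies (\ref{bound}), so Theorem \ref{main} applies to it. For the adjoint module $V(\Lm_1)$, condition (\ref{bound}) fails, but Section 2 does not use that condition.

\begin{prop}[{\cite[\S6.2]{KKN2}}]
In type ${\rm G}_2$ with $i=1$, the vertex set of $\DG$ is $\cM$ for both reduced words of $w_0$.
\end{prop}

\begin{proof}
We sort the trails by their paths in the weight diagram, as in \cite{MM}. There are four ways to descend from $s_1\Lm_1=\alpha_1+3\alpha_2$ to $w_0\Lm_1=-2\alpha_1-3\alpha_2$ through weights of $\mathfrak g$, one simple root at a time. They correspond to the words
\[
f_1f_2^2\,P\,Q\,f_2^2,\qquad P,Q\in\{f_1f_2,\ f_2f_1\}.
\]
None of these kills $\ovl{s_1}v$. Indeed, $[\mathfrak g_\alpha,\mathfrak g_\beta]\neq0$ when $\alpha$, $\beta$ and $\alpha+\beta$ are roots, and at the weight $0$ we have $[f_{r'},[f_r,e_r]]=-a_{r,r'}f_{r'}\neq0$. By Lemma \ref{coef}, $M\in\cM$ exactly when all $b_l\geq0$ and $f_{i_1}^{b_1}\cdots f_{i_6}^{b_6}$ spells one of the four words.

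For $\bi=(2,1,2,1,2,1)$ the only solution is $\bb=(0,1,3,2,3,0)$. So $\cM=\{t_6\}$, and $t_6$ has no admissible index.

For $\bi=(1,2,1,2,1,2)$, the word $f_1f_2^3f_1^2f_2^3$ can be spelled in ten ways and each of the other words in one way (rows 8--10 below). The last column lists the admissible indices $j$, each followed by the row of $MA_j^{-1}$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|c|c|l|}\hline
 & $\bb(M)$ & $M$ & $j$ (row)\\ \hline
1 & $(0,0,1,3,2,3)$ & $t_1$ & $1$ (2)\\
2 & $(1,0,0,3,2,3)$ & $t_2^3/t_3$ & $2$ (3)\\
3 & $(1,1,0,2,2,3)$ & $t_2^2/t_4$ & $2$ (4)\\
4 & $(1,2,0,1,2,3)$ & $t_2t_3/t_4^2$ & $2$ (5), $3$ (8)\\
5 & $(1,3,0,0,2,3)$ & $t_3^2/t_4^3$ & $3$ (6)\\
6 & $(1,3,1,0,1,3)$ & $t_3/t_5$ & $3$ (7)\\
7 & $(1,3,2,0,0,3)$ & $t_4^3/t_5^2$ & $4$ (11)\\
8 & $(1,2,1,1,1,3)$ & $t_2t_4/t_5$ & $4$ (9)\\
9 & $(1,2,1,2,1,2)$ & $t_2/t_6$ & $2$ (10)\\
10 & $(1,3,1,1,1,2)$ & $t_3/(t_4t_6)$ & $3$ (11)\\
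11 & $(1,3,2,1,0,2)$ & $t_4^2/(t_5t_6)$ & $4$ (12)\\
12 & $(1,3,2,2,0,1)$ & $t_4/t_6^2$ & $4$ (13)\\
13 & $(1,3,2,3,0,0)$ & $t_5/t_6^3$ & none\\ \hline
\end{tabular}
\end{center}
No arrow leaves the table, and every row is reached from $t_k=t_1$.
\end{proof}

\end{document}
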